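\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\title{A Short Proof that Thinned Quantile Shares are Universally Feasible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jain, Mizgerd, and Ravichandran proved that the $c$-thinned $e^{-c}$-quantile share is universally feasible for some absolute constant $c>0$, for instance $c=1/250$. Their proof rests on two substantial theorems towards the rainbow Erd\H{o}s matching conjecture. We give a short, self-contained proof with $c=1/2$, using only shifting, a maximal inequality for a random walk, and an average over permutations.

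One further step gives the exact threshold for every number $n\ge2$ of agents: for $0<c\le1/2$, the $c$-thinned $q$-quantile share is feasible for all monotone valuations if and only if $q\le(1-c/n)^{n-1}$.
\end{abstract}

\maketitle

\section{Introduction}

In the division of indivisible goods, a share promises each agent a value computed from her own valuation and the number of agents \cite{BF}. The first question about a share is whether all of these promises can be kept at once. This paper treats that question for shares defined by comparison with a random bundle.

Throughout, there are $n\ge2$ agents and the goods form the set $[m]=\{1,\dots,m\}$. A \emph{monotone valuation} is a map $v:2^{[m]}\to\mathbb R_{\ge0}$ that vanishes on $\emptyset$ and is nondecreasing under inclusion. An \emph{allocation} is a partition $(S_1,\dots,S_n)$ of $[m]$, with empty parts allowed. A random subset of a finite set is \emph{$p$-random} if it contains each element independently with probability $p$. We write $\mu_p$ for its law.

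\begin{definition}[\cite{BFHN,JMR}]
Let $c\in(0,1]$ and $q\in(0,1)$, and let $X\subseteq[m]$ be $(c/n)$-random. The \emph{$c$-thinned $q$-quantile share} of $v$ is
\[
\tau_q^{(c)}(v,n):=\min\bigl\{t\in v(2^{[m]}):\PP[v(X)\le t]\ge q\bigr\}.
\]
An allocation is \emph{fair} for $v_1,\dots,v_n$ if $v_i(S_i)\ge\tau_q^{(c)}(v_i,n)$ for all $i$. The share is \emph{feasible for $n$ agents} if any $n$ monotone valuations, on any number of goods, admit a fair allocation. It is \emph{universally feasible} if this holds for every $n$.
\end{definition}

The case $c=1$ is due to Babichenko, Feldman, Holzman, and Narayan \cite{BFHN}, who derived universal feasibility at $q=1/(2e)$ from the rainbow Erd\H{o}s matching conjecture \cite{AH,HLS}. Jain, Mizgerd, and Ravichandran \cite{JMR} introduced the parameter $c$. They proved unconditionally that the optimal quantile $q=e^{-c}$ is universally feasible when $c$ is a small enough constant. Their argument transfers the problem to $k$-uniform families by padding, the Kruskal--Katona theorem, and a Chernoff bound. It then invokes two cases of the conjecture: a theorem of Frankl and Kupavskii \cite{FK}, proved by junta approximation, for bounded $n$, and a theorem of Kupavskii \cite{Kup}, proved by concentration for random matchings, for $n>10^7+1$.

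\subsection{Our results}

We prove the main theorem of \cite{JMR} (Theorem~1.5 there) directly, and with a larger constant.

\begin{theorem}\label{thm:main}
For $c=1/2$, the $c$-thinned $e^{-c}$-quantile share is universally feasible.
\end{theorem}

The only outside fact in the proof is the gambler's ruin formula. Changing its last step gives the best quantile for each $n$.

\begin{theorem}\label{thm:quantitative}
Let $n\ge2$ and $0<c\le1/2$. The $c$-thinned $q$-quantile share is feasible for $n$ agents whenever $q\le(1-c/n)^{n-1}$.
\end{theorem}

\begin{remark}
For $c\in(0,1]$ we have
\begin{equation}\label{eq:exp}
\Bigl(1-\frac cn\Bigr)^{n-1}=\Bigl(1+\frac c{n-c}\Bigr)^{-(n-1)}>e^{-c},
\end{equation}
so Theorem~\ref{thm:quantitative} extends Theorem~\ref{thm:main} to all $c\le1/2$. It also contains \cite[Theorem~4.2]{JMR}, which requires either $c<1/(12\log(e^2n))$, or $c<1/(3e)$ and $n>10^7+1$. The bound on $q$ is exact by the example in \cite{BFHN,JMR}: if there are $n-1$ goods and every nonempty bundle has value $1$, then any larger $q$ entitles each of the $n$ agents to a good. We make no claim about $c>1/2$.
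\end{remark}

\subsection{Why the proof is short}

Shifting lets us assume that all agents weakly prefer earlier goods to later ones. Each agent then has a \emph{load}, roughly the fraction of every initial segment of the goods that she needs. Agents whose loads sum to less than $1$ can all be satisfied, and a maximal inequality bounds each load in terms of the probability that a random bundle is acceptable. This already gives feasibility at $q=1-c$.

To reach $q=e^{-c}$, we first hand out the goods $1,\dots,n$, one to each agent, and measure loads only on the remaining goods. Each agent now has $n$ possible loads, according to the good she receives. The main estimate (Proposition~\ref{prop:one}) shows, apart from one exceptional case, that these $n$ loads sum to less than $1$. If the first $n$ goods are assigned at random, the expected total load is therefore less than $1$, and some assignment works. The estimate concerns one agent at a time, so no concentration is needed and all $n$ are treated alike.

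\subsection{Comparison to earlier work}

Several ingredients are borrowed. The passage from valuations to families of acceptable bundles is from \cite{BFHN}. The two facts about shifting in Section~\ref{sec:reduction} are standard \cite{Fra87,HLS}, and the use of random walks for shifted families is due to Frankl (see \cite{Fra87}). Splitting a shifted family by its trace on $[n]$, together with \eqref{eq:nested} below, comes from Frankl's work on the Erd\H{o}s matching conjecture \cite{Fra13}.

The closest argument is Kupavskii's \cite{Kup}. It uses the same splitting, and it attaches to each whole family a parameter very similar to our load in order to obtain a shadow inequality. The new step here is to attach a load to each piece of the splitting and to bound the sum of these loads. This replaces the shadow inequality, the concentration inequality, and the case analysis on a random matching in \cite{Kup}. The final step for Theorem~\ref{thm:quantitative} adapts the treatment of nearly extremal families in \cite{FK,Kup}.

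The reduction in \cite{JMR} can also be combined with the linear-range theorem of Keevash, Lifshitz, Long, and Minzer \cite{KLLM}, which relies on global hypercontractivity and gives an unspecified constant.

\subsection{Organization}
Section~\ref{sec:reduction} passes to shifted families and introduces loads. Section~\ref{sec:one} proves the estimate for one agent. Section~\ref{sec:proofs} deduces Theorems~\ref{thm:main} and~\ref{thm:quantitative}.

\section{Reduction}\label{sec:reduction}

This section turns an instance with no fair allocation into a collection of shifted families, and gives a criterion for choosing disjoint sets from such families.

\begin{definition}
A family $\F\subseteq2^{[M]}$ is \emph{increasing} if it is closed under taking supersets. It is \emph{shifted} if $(F\setminus\{b\})\cup\{a\}\in\F$ whenever $F\in\F$, $b\in F$, $a\notin F$, and $a<b$. Families $\F_1,\dots,\F_n$ are \emph{cross-dependent} if there are no pairwise disjoint sets $F_1\in\F_1,\dots,F_n\in\F_n$.
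\end{definition}

\begin{proposition}\label{prop:reduction}
Suppose that the $c$-thinned $q$-quantile share is not feasible for $n$ agents, and let $p=c/n$. Then, for some $M\ge n$, there are increasing, shifted, cross-dependent families $\F_1,\dots,\F_n\subseteq2^{[M]}$ with $\mu_p(\F_i)>1-q$ for all $i$.
\end{proposition}

\begin{proof}
Take $v_1,\dots,v_n$ with no fair allocation, and let $M=\max\{m,n\}$. The families
\[
\bigl\{S\subseteq[M]:v_i(S\cap[m])\ge\tau_q^{(c)}(v_i,n)\bigr\},\qquad i\in[n],
\]
have measure greater than $1-q$, by the minimality in the definition of the share. They are cross-dependent, since disjoint members could be restricted to $[m]$ and then enlarged to a fair allocation.

Among all cross-dependent $\F_1,\dots,\F_n\subseteq2^{[M]}$ with every measure greater than $1-q$, choose families maximizing $\sum_i|\F_i|$ and, subject to this, minimizing $\sum_i\sum_{F\in\F_i}\sum_{g\in F}g$. Adding supersets preserves cross-dependence, so these families are increasing.

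Fix $a<b$ and let $\sigma$ be the transposition of $a$ and $b$. Form $\F_i'$ by replacing $F\in\F_i$ with $\sigma F$ whenever $b\in F$, $a\notin F$, and $\sigma F\notin\F_i$. Cardinalities and measures do not change. We check that the new families are cross-dependent. Suppose that $F_i\in\F_i'$ are pairwise disjoint. Some $F_k$ is not in $\F_k$, so $a\in F_k$ and $\sigma F_k\in\F_k$. For $i\ne k$ we have $a\notin F_i$, so $F_i$ is a member of $\F_i$ that was not replaced, and hence $\sigma F_i\in\F_i$. Thus $\sigma F_1,\dots,\sigma F_n$ contradict the cross-dependence of $\F_1,\dots,\F_n$. By minimality, no set was replaced. As $a<b$ were arbitrary, the families are shifted.
\end{proof}

\begin{definition}
The \emph{load} of a set $G\subseteq[N]$ and of a family $\G\subseteq2^{[N]}$ are
\[
\rho(G):=\max_{0\le\ell\le N}\frac{|G\cap[\ell]|}{\ell+1},
\qquad
\rho(\G):=\min_{G\in\G}\rho(G).
\]
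A family with no members has load $\infty$.
\end{definition}

\begin{lemma}\label{lem:packing}
Shifted families $\G_1,\dots,\G_n\subseteq2^{[N]}$ with $\sum_i\rho(\G_i)<1$ are not cross-dependent.
\end{lemma}

\begin{proof}
Choose $G_i\in\G_i$ of least load. For every $\ell$, the integer $\sum_i|G_i\cap[\ell]|$ is less than $\ell+1$, hence at most $\ell$. List the pairs $(g,i)$ with $g\in G_i$ in lexicographic order. If $(g,i)$ is the $k$-th pair, then $k\le g$ by the bound for $\ell=g$. Go through the list in order, replacing $g$ by $k$ in $G_i$. Each step either does nothing or exchanges an element for a smaller one not in the set, so $G_i$ stays in $\G_i$. The resulting sets are pairwise disjoint.
\end{proof}

\section{The estimate for one agent}\label{sec:one}

Let $\F\subseteq2^{[M]}$ be increasing and shifted, with $M\ge n$. Put $N=M-n$, and write $n+G=\{n+g:g\in G\}$. Define
\[
\F(0):=\{G\subseteq[N]:n+G\in\F\},\qquad
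\F(j):=\{G\subseteq[N]:\{j\}\cup(n+G)\in\F\}\quad(j\in[n]).
\]
Thus $\F(j)$ lists the ways to satisfy an agent who holds good $j$, using only goods beyond the first $n$. These families are increasing and shifted. Let $G^-$ denote $G$ with its least element removed, where $\emptyset^-=\emptyset$. Since $\F$ is increasing and shifted,
\begin{equation}\label{eq:nested}
\F(0)\subseteq\F(n)\subseteq\dots\subseteq\F(1),
\qquad\text{and}\qquad
G^-\in\F(n)\ \text{ for all }G\in\F(0).
\end{equation}

\begin{proposition}\label{prop:one}
If $0<p\le1/(2n)$ and $\mu_p(\F)>1-(1-p)^{n-1}$, then
\[
\sum_{j=1}^{n-1}\rho(\F(j))+\min\Bigl\{\rho(\F(n)),\frac12\Bigr\}<1.
\]
\end{proposition}

We need a bound on the load of a random set. The first inequality below is a form of the classical ballot inequality \cite{Tak}. We prove it with Lindley's recursion \cite{Lin}, in the manner of Garsia's proof of the maximal ergodic theorem \cite{Gar}.

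\begin{lemma}\label{lem:walk}
Let $p,d\in(0,1)$ and $N\ge0$, and let $X\subseteq[N]$ be $p$-random. Then
\[
\PP[\rho(X)\ge d]\le\theta
\qquad\text{and}\qquad
\PP[\rho(X^-)\ge d]\le\theta^2,
\qquad\text{where }\theta:=\frac{p(1-d)}{d(1-p)}.
\]
\end{lemma}

\begin{proof}
Let $Z_\ell=|X\cap[\ell]|$ and $W=\max_{0\le\ell\le N}(Z_\ell-d\ell)$. Then $W\ge0$, and $\rho(X)<d$ exactly when $W<d$. Put one more step $\xi-d$ in front of the walk $Z_\ell-d\ell$, where $\xi$ is an independent Bernoulli$(p)$ variable. The maximum of the longer walk is
\[
W'=\max\{0,\ \xi-d+W\}\le\xi-d+W+d\cdot\mathbf 1\{\xi=0,\ W<d\}.
\]
The first $N$ steps of the longer walk have the law of the original walk, so $\EE W'\ge\EE W$. Taking expectations gives $0\le p-d+d(1-p)\PP[W<d]$. That is,
\[
\PP[\rho(X)<d]\ge\frac{d-p}{d(1-p)}=1-\theta.
\]

For the second inequality, let $T$ be the first $\ell\le N$ with $Z_\ell\ge d(\ell+1)$. We have just shown that $T$ exists with probability at most $\theta$. If $\rho(X^-)\ge d$, then $Z_\ell\ge d(\ell+1)+1$ for some $\ell$. In that case $1\le T\le\ell$ and $Z_T\le Z_{T-1}+1<dT+1$, so
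\[
Z_\ell-Z_T>d(\ell-T+1).
\]
Hence the set $\{g-T:g\in X,\ g>T\}$ has load at least $d$. Given $T$, this set is a $p$-random subset of $[N-T]$, so the first inequality supplies another factor $\theta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:one}]
Counting only the sets outside $\F$ that meet $[n]$ in at most one element, we get
\[
(1-p)^{n-1}>1-\mu_p(\F)\ge(1-p)^n\bigl(1-\mu_p(\F(0))\bigr)+p(1-p)^{n-1}\sum_{j=1}^n\bigl(1-\mu_p(\F(j))\bigr).
\]
This rearranges to
\begin{equation}\label{eq:budget}
\sum_{j=1}^n\bigl(1-\mu_p(\F(j))\bigr)<1+\frac{1-p}{p}\,\mu_p(\F(0)).
\end{equation}

Let $d_j=\min\{\rho(\F(j)),1/2\}$ and $d=d_n$. By \eqref{eq:nested}, $d_j\le d$ for all $j$. Suppose, for contradiction, that $\sum_{j=1}^n d_j\ge1$. Then $1/n\le d\le1/2$. Every $G\in\F(j)$ has $\rho(G)\ge d_j$, and every $G\in\F(0)$ has $\rho(G^-)\ge d$ by \eqref{eq:nested}. Lemma~\ref{lem:walk} therefore gives
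\[
1-\mu_p(\F(j))\ge\frac{d_j-p}{d(1-p)},
\qquad
\mu_p(\F(0))\le\Bigl(\frac{p(1-d)}{d(1-p)}\Bigr)^2.
\]
(The first bound is trivial if $d_j\le p$. Otherwise apply the lemma with $d_j$, and use $d_j\le d$ in the denominator.) Substituting into \eqref{eq:budget} and multiplying by $d(1-p)$, we obtain
\[
1-np<d(1-p)+\frac{p(1-d)^2}{d}=d+\frac pd-2p.
\]
The last expression is convex in $d$. At $d=1/n$ it equals $1/n+(n-2)p$, and at $d=1/2$ it equals $1/2$. Both values are at most $1-np$ because $p\le1/(2n)$. This is a contradiction, so $\sum_{j=1}^n d_j<1$.

Finally, for $j<n$ we have $2d_j\le d_j+d_n<1$, and hence $d_j=\rho(\F(j))$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

Let $0<c\le1/2$, $p=c/n$, and $q\le(1-p)^{n-1}$. By \eqref{eq:exp}, this covers the parameters of both theorems. Suppose that the share is not feasible for $n$ agents, and let $\F_1,\dots,\F_n$ be given by Proposition~\ref{prop:reduction}. Each $\F_i$ satisfies the hypotheses of Proposition~\ref{prop:one}. Moreover, for every permutation $\pi$ of $[n]$,
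\begin{equation}\label{eq:cross}
\F_1(\pi(1)),\dots,\F_n(\pi(n))\ \text{ are cross-dependent},
\end{equation}
because disjoint sets $G_i\in\F_i(\pi(i))$ would yield disjoint sets $\{\pi(i)\}\cup(n+G_i)\in\F_i$.

\begin{lemma}\label{lem:heavy}
For every $i\in[n]$ and every $G\in\F_i(n)$, the walk $\ell\mapsto2|G\cap[\ell]|-\ell$, $0\le\ell\le N$, reaches the value $2$.
\end{lemma}

\begin{proof}
The walk starts at $0$ and has steps $\pm1$, so it reaches $2$ exactly when $\rho(G)>1/2$. Suppose then that $\delta:=\min_i\rho(\F_i(n))\le1/2$. Relabel the agents so that $\rho(\F_n(n))=\delta$. Proposition~\ref{prop:one} gives $\sum_{j<n}\rho(\F_i(j))<1-\delta$ for every $i$. If $\pi$ is a uniformly random permutation of $[n]$ fixing $n$, then
\[
\EE\sum_{i=1}^n\rho\bigl(\F_i(\pi(i))\bigr)
=\delta+\frac1{n-1}\sum_{i<n}\sum_{j<n}\rho(\F_i(j))<1.
\]
So the total load is less than $1$ for some $\pi$, and Lemma~\ref{lem:packing} contradicts \eqref{eq:cross}.
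\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Here $p=1/(2n)$ and $q=e^{-1/2}$. By the gambler's ruin formula \cite[Chapter~XIV]{Fel}, a walk from $0$ with independent steps, equal to $+1$ with probability $p<1/2$ and to $-1$ otherwise, ever reaches $2$ with probability $(p/(1-p))^2$. Lemma~\ref{lem:heavy} thus gives $\mu_p(\F_1(n))\le(2n-1)^{-2}$. Consider the sets that avoid $[n-1]$. Since $\F_1(0)\subseteq\F_1(n)$,
\begin{align*}
1-\mu_p(\F_1)&\ge(1-p)^{n-1}\bigl(1-\mu_p(\F_1(n))\bigr)\\
&\ge\Bigl(1-\frac1{2n}\Bigr)^{n-2}\Bigl(1-\frac1{2n-1}\Bigr)
\ge\Bigl(1+\frac1{2n-2}\Bigr)^{-(n-1)}>e^{-1/2}.
\end{align*}
This contradicts $\mu_p(\F_1)>1-q$.
\end{proof}

For the exact quantile there is no room for the factor $1-\mu_p(\F_1(n))$ above. Instead we give half of the remaining goods to one agent, and show that her chance of success exceeds the chance that any other agent fails.

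\begin{proof}[Proof of Theorem~\ref{thm:quantitative}]
Relabel the agents so that $\alpha:=\mu_p(\F_n(n))$ is the largest of the numbers $\mu_p(\F_i(n))$. By \eqref{eq:budget} and the inclusion $\F_i(0)\subseteq\F_i(n)$, every $i$ satisfies
\begin{equation}\label{eq:fail}
\sum_{j<n}\bigl(1-\mu_p(\F_i(j))\bigr)<\mu_p(\F_i(n))+\frac{1-p}{p}\,\mu_p(\F_i(0))\le\frac\alpha p.
\end{equation}

Next, using Lemma~\ref{lem:heavy}, classify the members of $\F_n(n)$ by the segment of their walk up to its first visit to $2$. Such a segment has $z+2$ up-steps and $z$ down-steps for some $z\ge0$. Its probability under $\mu_p$ is $p^2(p(1-p))^z\le4p^2\cdot2^{-(2z+2)}$, which is $4p^2$ times its probability under $\mu_{1/2}$. Given the segment, membership in $\F_n(n)$ is an increasing event in the remaining coordinates, so it is at least as likely under $\mu_{1/2}$ as under $\mu_p$. Summing over segments and using $p\le1/4$, we get
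\begin{equation}\label{eq:succeed}
\mu_{1/2}(\F_n(n))\ge\frac{\alpha}{4p^2}\ge\frac\alpha p.
\end{equation}

Since $(n-1)p\le1/2$, we can choose disjoint random sets $Y_1,\dots,Y_n\subseteq[N]$ as follows. Independently, each element goes to $Y_n$ with probability $1/2$, to each other $Y_i$ with probability $p$, and otherwise to none of them. Let $\pi$ be an independent uniformly random permutation of $[n]$ fixing $n$. By \eqref{eq:fail} and \eqref{eq:succeed},
\[
\sum_{i<n}\PP\bigl[Y_i\notin\F_i(\pi(i))\bigr]
=\frac1{n-1}\sum_{i<n}\sum_{j<n}\bigl(1-\mu_p(\F_i(j))\bigr)
<\frac\alpha p\le\PP\bigl[Y_n\in\F_n(n)\bigr].
\]
Hence, with positive probability, $Y_i\in\F_i(\pi(i))$ for all $i\in[n]$. This contradicts \eqref{eq:cross}.
\end{proof}

\end{document}
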